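# A short proof of Maříková's theorem on standard parts of definable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a sufficiently saturated o-minimal field, and expand $\mathbb R$ by the standard parts of all sets definable in $R$. Maříková proved that the sets definable in this structure are exactly the finite unions of differences of standard parts. We give a short proof that uses only saturation and the fact that a definable family has no large independent subfamily. We also prove that classical fact, so the argument starts from the definition of o-minimality.

## 1. Introduction

Let $R$ be a $(2^{\aleph_0})^+$-saturated o-minimal expansion of an ordered field. Unless another structure is named, *definable* means definable in $R$. Parameters are always allowed.

Let $\mathcal O$ be the convex hull of $\mathbb Q$ in $R$, and let $\mathfrak m$ be its ideal of infinitesimals. The standard part map $\operatorname{st}:\mathcal O^n\to\mathbb R^n$ is onto, by saturation. For $X\subseteq R^n$ put $\operatorname{st}X=\operatorname{st}(X\cap\mathcal O^n)$. Let $\mathbb R_{\rm ind}$ be the structure on $\mathbb R$ whose basic relations are the sets $\operatorname{st}X$ with $X$ definable. A *difference* is a set $\operatorname{st}X\setminus\operatorname{st}Y$ with $X,Y\subseteq R^n$ definable.

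**Theorem** (Maříková [M1, Theorem 1.1]). *The subsets of $\mathbb R^n$ definable in $\mathbb R_{\rm ind}$ are exactly the finite unions of differences.*

### Previous work

Hrushovski, Peterzil and Pillay [HPP] observed that $\mathbb R_{\rm ind}$ is o-minimal, as a consequence of the Baisalov–Poizat theorem [BP] on externally definable sets.

Maříková proved the Theorem by developing a theory of "good cells" in $\mathbb R^n$. Her decomposition theorem for these cells is a simultaneous induction on sets and functions. It uses $C^1$ cell decomposition in $R$, control of partial derivatives, and the Berarducci–Otero measure [BO]. Unbounded sets need a further reduction.

In [M2] she replaced the measure by an elementary box lemma and extended the Theorem to convex subrings satisfying a condition $\Sigma_{\rm i}$, which is also necessary [DM]. This is the simplest earlier proof I know. It still goes through good cell decomposition.

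There are related general results. Shelah [S] extended the Baisalov–Poizat theorem to structures without the independence property (NIP), and Chernikov and Simon [CS] reproved his result using honest definitions. Walsberg [W] studied the structure generated by standard parts in the NIP setting. Andújar Guerrero [A] proved that an $\mathrm{NTP}_2$ expansion of $(\mathbb R,<,+)$ by closed sets defines only Boolean combinations of closed sets. To deduce the Theorem from his result, one must first show that $\mathbb R_{\rm ind}$ is $\mathrm{NTP}_2$, for example by [BP] or [S]. One must then show that its closed definable sets are standard parts of definable sets.

### What is new

The contribution is the proof in Section 3. It uses no cell decomposition, monotonicity theorem, derivatives, dimension, measure, or theorem on externally definable sets. Bounded and unbounded sets are treated together. Its only input besides saturation is the classical Lemma 1, which concerns $R$ alone and is proved in Section 2.

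The idea is to consider the sets $A\subseteq\mathbb R^n$ such that $\operatorname{st}^{-1}(A)$ agrees, on each finite subset of $\mathcal O^n$, with some member of one fixed definable family. An explicit two-parameter family shows that projections of differences have this property. Conversely, if $A$ has it, one empty Boolean intersection of suitably chosen members of the family exhibits $A$ as a finite union of differences.

The second step is inspired by the alternation arguments in [HP, Proposition 2.6] and [CS, Proposition 1.1]. Handling projections through directed unions is a familiar device, used for example in [A].

Section 4 is not needed for the Theorem. It derives two other results of [M1] and the generalization in [M2] by the same method.

## 2. A classical counting lemma

A *definable family* of subsets of $R^n$ is a collection $\{\varphi(R^n;b):b\in R^l\}$ given by a single formula $\varphi(x;y)$. For $Z\subseteq R^n$ write $+Z=Z$ and $-Z=R^n\setminus Z$.

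**Lemma 1.** *For every definable family $\mathcal Z$ there is $N\ge1$ such that, for all $Z_1,\dots,Z_N\in\mathcal Z$, at least one of the $2^N$ intersections $\pm Z_1\cap\dots\cap\pm Z_N$ is empty.*

This is the textbook fact that o-minimal structures are NIP ([PS]; see [D, Chapter 5]). For completeness, here is a proof by the test point method of Ferrante and Rackoff [FR].

*Proof.* Let $\varphi(x;y)$ be a formula with $x$ of length $n$, and let $B$ be a finite nonempty set of $y$-tuples. The *traces* of $\varphi$ on $B$ are the sets $\{b\in B:\varphi(c;b)\}$ with $c\in R^n$. We show by induction on $n$ that there are $O(|B|^{2n})$ traces, with a constant depending only on $\varphi$. This suffices, because then only $O(N^{2n})$ of the $2^N$ intersections are nonempty.

The case $n=0$ is trivial. Consider $\varphi(x,t;y)$, with one more variable $t$. By o-minimality each set $\varphi(c,R;b)\subseteq R$ has finitely many boundary points. By saturation their number has a bound $k\ge1$ independent of $c$ and $b$. For $1\le i\le k$, let $e_i(c,b)$ be the $i$-th boundary point, or $0$ if there is none. The functions $e_i$ are definable.

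Fix $c$, and let $E=\{e_i(c,b):1\le i\le k,\ b\in B\}$. The trace $\{b\in B:\varphi(c,t;b)\}$ is constant as $t$ runs through any one of the open intervals into which $E$ cuts $R$. The points $(e+e')/2+h$, with $e,e'\in E$ and $h\in\{-1,0,1\}$, include all of $E$ and meet each of these intervals. Hence every trace of $\varphi$ on $B$ has the form $\{b\in B:\psi_{ijh}(c;b,b',b'')\}$, where $b',b''\in B$ and
$$\psi_{ijh}(x;y,y',y'')\ :=\ \varphi\Big(x,\ \frac{e_i(x,y')+e_j(x,y'')}{2}+h;\ y\Big).$$
There are $3k^2|B|^2$ choices of $(i,j,h,b',b'')$. Each yields $O(|B|^{2n})$ traces, by the inductive hypothesis for $\psi_{ijh}$ and $B\times\{(b',b'')\}$. The total is $O(|B|^{2n+2})$. ∎

## 3. Proof of the Theorem

We write $|x|$ for the maximum norm, which is $0$ for the empty tuple. We write $r>\mathfrak m$ if $r$ is positive and not infinitesimal.

**Definition.** A set $Z\subseteq R^n$ *matches* $A\subseteq\mathbb R^n$ *on* $F\subseteq\mathcal O^n$ if
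$$x\in Z\iff\operatorname{st}x\in A\qquad\text{for all }x\in F.$$
The set $A$ is *matchable* if there is a definable family $\mathcal Z$ such that, for every finite $F\subseteq\mathcal O^n$, some member of $\mathcal Z$ matches $A$ on $F$.

**Lemma 2.** *Let $X,Y\subseteq R^{n+m}$ be definable, where $m\ge0$, and let $\pi:\mathbb R^{n+m}\to\mathbb R^n$ be the projection to the first $n$ coordinates. Then $A=\pi(\operatorname{st}X\setminus\operatorname{st}Y)$ is matchable.*

*Proof.* For $r,s\in R$, let $Z_{r,s}$ be the set of $x\in R^n$ for which some $z=(u,v)\in X$, with $u\in R^n$ and $v\in R^m$, satisfies
$$|x-u|\le s,\qquad r|v|\le1,\qquad |z-y|\ge r\ \text{ for all }y\in Y.$$
These sets form a definable family. We claim that, for $x\in\mathcal O^n$,
$$\operatorname{st}x\in A\iff x\in Z_{r,s}\ \text{ for some }r>\mathfrak m\text{ and some }s\in\mathfrak m.\tag{1}$$

If $z$ witnesses the right side, then $z\in\mathcal O^{n+m}$, $\operatorname{st}z\in\operatorname{st}X\setminus\operatorname{st}Y$ and $\pi(\operatorname{st}z)=\operatorname{st}x$. So $\operatorname{st}x\in A$.

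Conversely, let $\operatorname{st}x\in A$. Take $z=(u,v)\in X\cap\mathcal O^{n+m}$ with $\operatorname{st}u=\operatorname{st}x$ and $\operatorname{st}z\notin\operatorname{st}Y$. No point of $Y$ is infinitely close to $z$. By saturation there is therefore a rational $q>0$ with $|z-y|\ge q$ for all $y\in Y$. Put $r=\min(q,1/(1+|v|))$ and $s=|x-u|$. This proves (1).

Now let $F\subseteq\mathcal O^n$ be finite. The set $Z_{r,s}$ grows as $r$ decreases and $s$ increases. So by (1) a single $Z_{r,s}$, with $r>\mathfrak m$ and $s\in\mathfrak m$, contains every $x\in F$ with $\operatorname{st}x\in A$. By (1) again, it contains no other point of $F$. ∎

**Lemma 3.** *Every matchable set $A\subseteq\mathbb R^n$ is a finite union of differences.*

*Proof.* Let $\mathcal Z=\{\varphi(R^n;b):b\in R^l\}$ witness that $A$ is matchable. If $F\subseteq\mathcal O^n$ has size at most $2^{\aleph_0}$, the condition "$\varphi(R^n;b)$ matches $A$ on $F$" is a finitely satisfiable set of at most $2^{\aleph_0}$ formulas in $b$. By saturation, some member of $\mathcal Z$ matches $A$ on $F$.

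Take $N$ from Lemma 1. We choose $Z_1,\dots,Z_N\in\mathcal Z$ recursively. Given $Z_1,\dots,Z_k$, consider the $2^k$ sets
$$W=\pm Z_1\cap\dots\cap\pm Z_k,$$
where $W=R^n$ if $k=0$. For each such $W$ and each $a\in\operatorname{st}W$, pick a point of $W\cap\mathcal O^n$ with standard part $a$. This gives at most $2^{\aleph_0}$ points. Let $Z_{k+1}\in\mathcal Z$ match $A$ on all of them. The chosen points show that, for each such $W$,
$$(\operatorname{st}W)\cap A\subseteq\operatorname{st}(W\cap Z_{k+1}),\qquad(\operatorname{st}W)\setminus A\subseteq\operatorname{st}(W\setminus Z_{k+1}).\tag{2}$$

By Lemma 1 we can fix signs so that $\pm Z_1\cap\dots\cap\pm Z_N=\emptyset$. Let $W_k$ be the intersection of the first $k$ terms. Then
$$\mathbb R^n=\operatorname{st}W_0\supseteq\operatorname{st}W_1\supseteq\dots\supseteq\operatorname{st}W_N=\emptyset,$$
so the differences $D_k=\operatorname{st}W_k\setminus\operatorname{st}W_{k+1}$, for $0\le k<N$, cover $\mathbb R^n$.

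- If $W_{k+1}=W_k\cap Z_{k+1}$, the first inclusion in (2) gives $D_k\cap A=\emptyset$.
- If $W_{k+1}=W_k\setminus Z_{k+1}$, the second inclusion in (2) gives $D_k\subseteq A$.

Hence $A$ is the union of the $D_k$ of the second kind. ∎

*Proof of the Theorem.* Matchable sets are closed under complements and finite unions: use the formulas $\neg\varphi(x;y)$ and $\varphi(x;y)\vee\varphi'(x;y')$. They are also closed under preimages by coordinate maps $\sigma(x_1,\dots,x_n)=(x_{i_1},\dots,x_{i_m})$. Indeed, if $Z$ matches $A$ on $\sigma F$, then $\sigma^{-1}Z$ matches $\sigma^{-1}A$ on $F$.

They are closed under projections. By Lemma 3, a projection of a matchable set is a finite union of projections of differences, and each of these is matchable by Lemma 2.

Finally, every basic relation $\operatorname{st}X$ is matchable, by Lemma 2 with $m=0$ and $Y=\emptyset$. The basic relations include equality and all singletons, which takes care of parameters.

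By induction on formulas, every set definable in $\mathbb R_{\rm ind}$ is matchable. By Lemma 3 it is a finite union of differences. Conversely, finite unions of differences are clearly definable in $\mathbb R_{\rm ind}$. ∎

**Remark.** O-minimality was used only in Lemma 1. So the same proof gives the Theorem for every $(2^{\aleph_0})^+$-saturated NIP expansion of an ordered field.

## 4. Complements

**Corollary 4** ([HPP], [M1]). *The structure $\mathbb R_{\rm ind}$ is o-minimal.*

*Proof.* If $X\subseteq R$ is definable, then $\operatorname{st}X$ is a finite union of convex subsets of $\mathbb R$. Apply the Theorem with $n=1$. ∎

**Corollary 5** ([M1, Proposition 5.1]). *The closed sets definable in $\mathbb R_{\rm ind}$ are exactly the sets $\operatorname{st}X$ with $X$ definable.*

*Proof.* If $\operatorname{st}z\notin\operatorname{st}X$, saturation gives a rational $q>0$ with $|z-x|\ge q$ for all $x\in X$. So $\operatorname{st}X$ is closed.

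Conversely, let $A\subseteq\mathbb R^n$ be closed and definable in $\mathbb R_{\rm ind}$. By the Theorem it suffices, given a difference $D=\operatorname{st}X\setminus\operatorname{st}Y\subseteq A$, to find a definable $W$ with $D\subseteq\operatorname{st}W\subseteq A$. Put
$$W_r=\{x\in X:|x-y|\ge r\text{ for all }y\in Y\}.$$
For rational $r>0$ we have $\operatorname{st}W_r\subseteq D$. So $W_r$ misses every box $Q\subseteq R^n$ with rational corners such that $(\operatorname{st}Q)\cap A=\emptyset$. By saturation, the same holds for some infinitesimal $r>0$. For this $r$ we have $\operatorname{st}W_r\subseteq A$ because $A$ is closed, and $D\subseteq\operatorname{st}W_r$ because $r$ is infinitesimal. ∎

We now drop saturation. Let $R$ be any o-minimal expansion of an ordered field. Let $V$ be a proper convex subring, with maximal ideal $\mathfrak m$ and residue map $\operatorname{st}:V\to\boldsymbol k$. Define $\operatorname{st}X$, $\boldsymbol k_{\rm ind}$ and differences as before, with $V$ in place of $\mathcal O$. Maříková's condition is:

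> $(\Sigma_{\rm i})$ For every definable family $(X_t)_{t>0}$ of subsets of $R^n$ that increases with $t$, the set $\operatorname{st}X_t$ is constant for all sufficiently large $t\in\mathfrak m^{>0}$.

She states it for subsets of $[-1,1]^n$, and notes that the unrestricted form follows by applying $x\mapsto x/\sqrt{1+x^2}$.

**Proposition 6** ([M2, Theorem 2.21]). *Under $\Sigma_{\rm i}$, the sets definable in $\boldsymbol k_{\rm ind}$ are exactly the finite unions of differences.*

*Proof.* Applying $\Sigma_{\rm i}$ to $\{x\in X:\exists y\in Y\ |x-y|\le t\}$ shows that $\operatorname{st}X\cap\operatorname{st}Y$ is the standard part of a definable set. So the finite unions of differences are closed under Boolean operations. They include diagonals and singletons, and are preserved by permuting coordinates and by products with $\boldsymbol k$. It remains to treat $A=\pi(\operatorname{st}X\setminus\operatorname{st}Y)$.

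Lemma 1 still holds. The bound $k$ in its proof now comes from uniform finiteness: the finite members of a definable family have bounded size [D, Chapter 3].

Equivalence (1) also holds, for $x\in V^n$. The definable set $\{q>0:|z-y|\ge q\text{ for all }y\in Y\}$ arising in its proof contains $\mathfrak m^{>0}$. By o-minimality $\mathfrak m^{>0}$ is not definable, so this set contains some $q>\mathfrak m$.

By the proof of Lemma 3, it now suffices to find one $Z_{r,s}$ that serves as $Z_{k+1}$ in (2) for finitely many given definable sets $W$.

First choose $s\in\mathfrak m^{>0}$ large enough for $\Sigma_{\rm i}$ applied to each of the families
$$X_t=\{(x,q):q>0,\ x\in W\cap Z_{q,t}\}.$$
Let $a\in(\operatorname{st}W)\cap A$. By (1), there is $c>0$ in $\boldsymbol k$ such that $(a,c)\in\operatorname{st}X_t$ for some $t\in\mathfrak m^{>0}$, and hence for $t=s$. So $a\in\operatorname{st}(W\cap Z_{q,s})$ for some $q>\mathfrak m$. This gives the first inclusion in (2) for every $r\in\mathfrak m^{>0}$.

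Next let $x\in W\cap V^n$ with $\operatorname{st}x\notin A$. By (1), $x\notin Z_{t,s}$ for all $t>\mathfrak m$. Since $\mathfrak m^{>0}$ is not definable, also $x\notin Z_{t,s}$ for some $t\in\mathfrak m^{>0}$. So the second inclusion in (2) holds once $r\in\mathfrak m^{>0}$ is large enough for $\Sigma_{\rm i}$ applied to each of the increasing families $(W\setminus Z_{t,s})_{t>0}$. ∎
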